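\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Rough potentials and initial temperatures from one local observation]
{One local observation determines rough radiative potentials and initial temperatures in parabolic equations with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

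\begin{abstract}
We consider the heat equation with dynamic boundary conditions in a bounded domain of $\R^N$, $N\ge2$, when the two radiative potentials and the initial temperature are all unknown. We prove that, generically, all three are determined by one record of the temperature in an arbitrarily small subdomain during an arbitrarily short time. No snapshot of the solution and no geometric condition are needed. It suffices that the bulk potential be rough at every point and in every direction, that the spectrum be simple, and that the modes of the initial temperature have a polynomial lower bound. None of this is required of the competing data. The proof rests on an inverse spectral theorem without norming constants. An example shows that roughness cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and main results}
The subject of this paper is the identification of radiative potentials and initial temperatures in a heat equation with dynamic boundary conditions, when the solution can be seen only in a small part of the domain.

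Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with $C^2$ boundary $\Gamma$ and outer unit normal $\nu$. Fix a nonempty open set $\omega\Subset\Omega$ and times $0\le t_0<t_1\le T$. We study the system
\begin{equation}\tag{$\mathcal{E}_{p,q,Y_0}$}
\left\{
\begin{aligned}
&\partial_t y=\Delta y+p(x)y &&\text{in }(0,T)\times\Omega,\\
&\partial_t y_\Gamma=\dv_\Gamma(D(x)\nabla_\Gamma y_\Gamma)-\partial_\nu y+q(x)y_\Gamma &&\text{on }(0,T)\times\Gamma,\\
&y_\Gamma=y_{|\Gamma} &&\text{on }(0,T)\times\Gamma,\\
&(y,y_\Gamma)|_{t=0}=Y_0\in\LL:=L^2(\Omega)\times L^2(\Gamma).
\end{aligned}\right.
\end{equation}
The matrix $D$ is of class $C^1$, symmetric and uniformly elliptic, and the potentials $p,q$ are real and bounded. See \cite{Go,MMS} for the physical background and the basic theory. The solution is $\e^{-tH}Y_0$, where $H=H_{p,q}$ is self-adjoint in $\LL$ with compact resolvent. Let $\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues and $\Phi_j=(\varphi_j,\varphi_{j|\Gamma})$ a corresponding real orthonormal basis.

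\smallskip
\noindent\textbf{Inverse problem.}
For an integer $k\ge0$, set
\[
\X_k:=W^{k,\infty}(\Omega)\times L^\infty(\Gamma)\times\LL .
\]
The main case is $k=0$, where the potentials are merely bounded. We call $(p,q,Y_0)\in\X_k$ \emph{identifiable in $\X_k$} if, for every $(\wt p,\wt q,\wt Y_0)\in\X_k$, the corresponding solutions satisfy
\[
y=\wt y\ \text{ in }(t_0,t_1)\times\omega\quad\Longrightarrow\quad (p,q,Y_0)=(\wt p,\wt q,\wt Y_0).
\]
The question is which triples are identifiable.

We say that $p\in W^{k,\infty}(\Omega)$ is \emph{$k$-rough} if
\begin{equation}\label{rough}
\int_{\mathcal C}|\xi|^{2(k+1/3)}\,|\widehat{\chi p}(\xi)|^2\dd\xi=\infty
\end{equation}
for every nonzero $\chi\in C_c^\infty(\Omega)$ and every nonempty open cone $\mathcal C\subset\R^N$. Equivalently, $p$ is nowhere microlocally in $H^{k+1/3}$. Our main result is the following.

\begin{theorem}\label{thm1}
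Let $k\ge0$ and $(p,q,Y_0)\in\X_k$. Assume that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $p$ is $k$-rough;
\item the eigenvalues of $H_{p,q}$ are simple;
\item $|\langle Y_0,\Phi_j\rangle|\ge cj^{-M}$ for some $c,M>0$ and all $j\ge1$.
\end{enumerate}
Then $(p,q,Y_0)$ is identifiable in $\X_k$, whatever $\omega$ and $(t_0,t_1)$ are.
\end{theorem}

These assumptions hold for almost all data.

\begin{theorem}\label{thm2}
Let $k,n\ge0$ be integers.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item There is a random pair $(p^*,y^*)$, with values in a compact subset of $C^k(\overline\Omega)\times C^n(\overline\Omega)$, such that for every $(p,q,Y_0)\in\X_k$ and every $s>0$ the triple
\[
\big(p+sp^*,\ q,\ Y_0+s(y^*,y^*_{|\Gamma})\big)
\]
satisfies \textup{(H1)--(H3)} almost surely.
\item The identifiable triples form a dense $G_\delta$ subset of $\X_k$, which is also prevalent in the sense of \cite{HSY}.
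\end{enumerate}
\end{theorem}

The observation gives each $\varphi_{j|\omega}$ only up to an unknown factor. We therefore deduce Theorem \ref{thm1} from an inverse spectral theorem without norming constants, in which multiple eigenvalues are allowed.

\begin{theorem}\label{thm3}
Let $p,\wt p\in W^{k,\infty}(\Omega)$ and $q,\wt q\in L^\infty(\Gamma)$, with $p$ $k$-rough. Suppose that there are $C,M>0$ and elements $\Psi_j=(\psi_j,\psi_{j|\Gamma})$ of the domain of $H_{\wt p,\wt q}$ such that, for all $j\ge1$,
\[
H_{\wt p,\wt q}\Psi_j=\lambda_j\Psi_j,\qquad \psi_j=\varphi_j\ \text{ in }\omega,\qquad \|\Psi_j\|_{\LL}\le Cj^M .
\]
Then $\wt p=p$, $\wt q=q$ and $\Psi_j=\Phi_j$ for all $j$.
\end{theorem}

Neither (H3) nor (H1) can be deleted from Theorem \ref{thm1}.

\begin{proposition}\label{pex}
Let $k\ge0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The triple $(p,q,\Phi_1)$ is never identifiable in $\X_k$.
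\item In a planar annulus there are a subdomain $\omega$ and $C^\infty$ potentials $(p,q)$ satisfying \textup{(H2)} such that $(p,q,Y_0)$ is not identifiable in $\X_k$ for any $Y_0\in\LL$.
\end{enumerate}
\end{proposition}

The Carleman method for inverse problems goes back to Bukhgeim and Klibanov \cite{BK}. Imanuvilov and Yamamoto \cite{IY98} used it to obtain Lipschitz stability for parabolic equations, and Yamamoto and Zou \cite{YZ} treated the potential and the initial temperature together. Our starting point is the work of Ait Ben Hassi, Chorfi and Maniar \cite{ACM} on dynamic boundary conditions, which gives Lipschitz stability for bounded $(p,q)$ and logarithmic stability for positive $Y_0$. Besides a local record, these parabolic results use a snapshot of the solution in the \emph{whole} domain at an intermediate time. One must thus have access to every point at which the potential is sought.

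Much less is known without the snapshot, even when the initial temperature is given. In that case Klibanov \cite{Kl} proved uniqueness from data on the whole boundary. Imanuvilov and Yamamoto \cite{IY23} allowed an arbitrary subboundary, for initial data whose modes decay faster than $\exp(-C\lambda_j^{2/3})$ for every $C$. The general problem with arbitrary $\omega$ is listed as open in \cite{CK}. For unknown initial data, the one-dimensional theory extends from Suzuki and Murayama \cite{SM} to Feizmohammadi \cite{Fe}.

The closest work in higher dimensions is that of Feizmohammadi and Krupchyk \cite{FK}. They recover a smooth potential on a closed Riemannian manifold from eigenvalues and unnormalized eigenfunctions on an open set, and deduce generic uniqueness from one passive measurement. Their observation set must satisfy the geometric control condition, or an observability inequality for eigenfunctions. It must also contain a point together with all the points farthest from it. In a Euclidean domain, the example they give is a neighborhood of the entire boundary. Theorem \ref{thm3} needs neither condition. It does not contain their results, which cover smooth potentials, curved metrics and incomplete spectral data. Likewise, in contrast with \cite{ACM}, we take constant bulk diffusion and no drift, and we prove no stability estimate.

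The proof begins with the map $\Phi_j\mapsto\Psi_j$, a multidimensional analogue of the Gelfand--Levitan transmutation operator. Finite speed of propagation and Tataru's theorem \cite{Ta} show that it is triangular. This pairing of tools comes from the boundary control method \cite{Be} and is applied to unnormalized data in \cite{FK}. The new part is a local argument at the edge of the set where $\psi_j=\varphi_j$ for all $j$. There we apply the transmutation to complex geometrical optics solutions \cite{SU} and expand the result to second order. The first order shows that $p-\wt p$ is microlocally smooth in all nearly tangential directions. The second order shows that $\dv(p\nabla Z)$, where $Z$ is a second primitive of $p-\wt p$ along rays, is more regular than a rough $p$ permits. Hence $p=\wt p$ slightly beyond the edge.

In Section \ref{sec2} we set up the problem and construct the transmutation. Section \ref{sec3} contains a Carleman estimate and the proofs of Theorems \ref{thm3} and \ref{thm1}. Theorem \ref{thm2} and Proposition \ref{pex} are proved in Section \ref{sec4}. Appendix \ref{app} collects the classical results that we use.

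\section{General framework}\label{sec2}
\subsection{Notations}
We write $x=(x',x_N)$, and $e_1,\dots,e_N$ is the canonical basis. Open balls are denoted by $B(z,R)$, and $B_R=B(0,R)$. The dot product is extended bilinearly to $\mathbb C^N$, and function spaces are complexified when needed. We set $\widehat u(\xi)=\int\e^{-i\xi\cdot x}u\dd x$, and $m(D_x)$ is the Fourier multiplier with symbol $m$. A function whose norm in $X$ is at most $C\tau^s$ is written $O_X(\tau^s)$. A statement about an element of $\LL$ on a subset of $\Omega$ refers to its first component.

\subsection{Well-posedness and spectral properties}
Let
\[
\mathbb H^1=\{(y,y_\Gamma)\in H^1(\Omega)\times H^1(\Gamma): y_{|\Gamma}=y_\Gamma\}.
\]
The operator $H$ is associated with the closed, semibounded quadratic form
\[
\int_\Omega\big(|\nabla y|^2-py^2\big)\dd x+\int_\Gamma\big(\langle D\nabla_\Gamma y_\Gamma,\nabla_\Gamma y_\Gamma\rangle_\Gamma-qy_\Gamma^2\big)\dd S
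\]
on $\mathbb H^1$, which is densely and compactly embedded in $\LL$; see \cite{ACM,MMS}. Inside $\Omega$ it acts as $-\Delta-p$. We write $\wt H=H_{\wt p,\wt q}$. Subtracting one constant from all the potentials multiplies both solutions by the same exponential, so we may assume that $H\ge1$ and $\wt H\ge1$.

Choose a cube $Q=(-\pi R_0,\pi R_0)^N\supset\overline\Omega$. For $m\in\mathbb Z^N$ put
\[
u_m(x)=\cos(m\cdot x/R_0)+\sin(m\cdot x/R_0),\qquad U_m=(u_{m|\Omega},u_{m|\Gamma}).
\]

\begin{lemma}\label{lweyl}
There are $C,M_0>0$ such that $j\le C\lambda_j^{M_0}$ for all $j$, and such that for each $j$ some $m_j\in\mathbb Z^N$ satisfies
\[
|m_j|\le Cj^{M_0},\qquad |\langle\Phi_j,U_{m_j}\rangle|\ge C^{-1}j^{-M_0}.
\]
\end{lemma}

\begin{proof}
Given $Y=(y,y_\Gamma)\in\mathbb H^1$, extend $y$ to $H_0^1(Q)$ by a bounded linear operator and expand the extension as $\sum c_mu_m$. Set $S_RY=\sum_{|m|\le R}c_mU_m$. Since the trace is bounded from $H^{3/4}(\Omega)$ to $L^2(\Gamma)$,
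\[
\|Y-S_RY\|_{\LL}\le CR^{-1/4}\|y\|_{H^1(\Omega)},\qquad |c_m|\le C\|y\|_{H^1(\Omega)}.
\]
On the span of $\Phi_1,\dots,\Phi_j$ we have $\|y\|_{H^1}\le C\lambda_j^{1/2}\|Y\|_{\LL}$. For $R=C'\lambda_j^2$ with $C'$ large, it follows that $\|Y-S_RY\|\le\frac12\|Y\|$ on this span. Thus $S_R$ is injective there, and $j\le CR^N$. Moreover,
\[
\tfrac12\le\langle\Phi_j,S_R\Phi_j\rangle\le C\lambda_j^{1/2}R^N\max_{|m|\le R}|\langle\Phi_j,U_m\rangle| .
\]
Finally, the min-max principle with test functions supported in a cube inside $\Omega$ gives $\lambda_j\le Cj^{2/N}$.
\end{proof}

\subsection{The transmutation operator}
From now until the end of Section \ref{sec32} the assumptions of Theorem \ref{thm3} are in force. Set $f=p-\wt p$, and let $\OO\supset\omega$ be the largest open subset of $\Omega$ in which $\psi_j=\varphi_j$ for all $j$. The two eigenvalue equations give $f\varphi_j=0$ in $\OO$ for all $j$. By completeness,
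\begin{equation}\label{fO}
f=0\quad\text{in }\OO .
\end{equation}

On $\mathcal D=\bigcap_m\operatorname{Dom}(H^m)$ define $\mathcal UG=\sum_j\langle G,\Phi_j\rangle\Psi_j$. By Lemma \ref{lweyl} and the Cauchy--Schwarz inequality, the series converges in every $\operatorname{Dom}(\wt H^m)$, and for some $M_1>0$
\begin{equation}\label{U}
\|\mathcal UG\|\le C\|H^{M_1/2}G\|,\qquad \wt H\,\mathcal UG=\mathcal UHG,\qquad \mathcal UG=G\ \text{ in }\OO .
\end{equation}

\begin{lemma}\label{ltri}
Let $z\in\OO$ and $B(z,R)\Subset\Omega$. If $G\in\mathcal D$ vanishes in $B(z,R)$, then so does $\mathcal UG$.
\end{lemma}

\begin{proof}
Let $u$ and $\wt u$ be the first components of $\cos(t\sqrt H)G$ and of
\[
\mathcal U\cos(t\sqrt H)G=\cos\big(t\wt H^{1/2}\big)\mathcal UG .
\]
They belong to $C^\infty(\R;H^1(\Omega))$, solve the wave equations with potentials $p$ and $\wt p$, and agree in $\R\times\OO$. By Theorem \ref{tuc}(b), $u=0$ for $|t|+|x-z|<R$. Hence $\wt u=0$ for $|t|<R-\eta$ and $x\in B(z,\eta)$, for all small $\eta>0$. Theorem \ref{tuc}(c) gives $\wt u(0,\cdot)=0$ in $B(z,R-\eta)$. Let $\eta\to0$.
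\end{proof}

Consequently, local solutions for $p$ can be traded for local solutions for $\wt p$ at a polynomial cost.

\begin{proposition}\label{pext}
There is $C>0$ with the following property. Let $z\in\OO$, $R>0$, $0<s\le1$ and $\lambda\in\mathbb C$ satisfy $s^2|\lambda|\le1$ and $B(z,R+s)\Subset\Omega$. If $u\in L^2(B(z,R+s))$ solves $(\Delta+p)u=\lambda u$, then there is a solution of $(\Delta+\wt p)\wt u=\lambda\wt u$ in $B(z,R)$ such that
\[
\wt u=u\ \text{ in }\OO\cap B(z,R),\qquad \|\wt u\|_{L^2(B(z,R))}\le Cs^{-M_1}\|u\|_{L^2(B(z,R+s))}.
\]
\end{proposition}

\begin{proof}
Fix an even $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$. The number $c_0=\int\rho(t)\cosh(st\sqrt\lambda)\dd t$ satisfies $|c_0|\ge2-\cosh1>0$. Extend $u$ by zero and set
\[
G=c_0^{-1}\widehat\rho(s\sqrt H)(u,0)=c_0^{-1}\int\rho(t)\cos(st\sqrt H)(u,0)\dd t .
\]
As $\widehat\rho$ decays rapidly, $G\in\mathcal D$ and $\|H^{M_1/2}G\|\le Cs^{-M_1}\|u\|_{L^2}$. By Theorem \ref{tuc}(b), $\cos(t\sqrt H)(u,0)=\cosh(t\sqrt\lambda)u$ in $B(z,R)$ for $|t|<s$. Therefore $G=u$ and $(H+\lambda)G=0$ in $B(z,R)$. By Lemma \ref{ltri}, $(\wt H+\lambda)\mathcal UG=\mathcal U(H+\lambda)G$ vanishes in $B(z,R)$. In view of \eqref{U}, the first component $\wt u$ of $\mathcal UG$ has all the required properties.
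\end{proof}

\section{Uniqueness for radiative potentials and initial data}\label{sec3}
The main step is the following local result.

\begin{proposition}\label{ploc}
There is $\delta\in(0,1)$, depending only on $N$, $k$ and $M_1$, such that if
\begin{equation}\label{half}
\overline{B_3}\subset\Omega\qquad\text{and}\qquad\overline{B_3}\cap\{x_N\le0\}\subset\OO,
\end{equation}
then $f=0$ in $B_\delta$.
\end{proposition}

Its proof uses only the regularity of $p$ and $\wt p$, the roughness of $p$, identity \eqref{fO} and the conclusion of Proposition \ref{pext}. These properties are preserved, with the same $M_1$, by rigid motions and by the rescaling $x=\varrho\hat x$, $0<\varrho\le1$, which multiplies the potentials by $\varrho^2$. Hence the proposition will be available in all such coordinates, with the same $\delta$.

We assume \eqref{half} until Proposition \ref{ploc} is proved. Fix $\eps=1/100$ and set
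\begin{equation}\label{zeta}
L=\Delta+2\zeta\cdot\nabla,\qquad \zeta=\tau(\beta,1),\qquad \beta\in\mathbb C^{N-1},\quad|\beta|\le\tfrac12,
\end{equation}
where $\tau$ is a large real number. Thus $\e^{\zeta\cdot x}Lw=(\Delta-\zeta\cdot\zeta)(\e^{\zeta\cdot x}w)$. Constants $C$, and the threshold for $\tau$, may depend on all the data but not on $\zeta$. The exponent $K$ and the radii $r_1,r_2,r_3,\delta$ below depend only on $N$, $k$ and $M_1$.

\subsection{Carleman estimate}
We perturb the linear weight by a small multiple of
\[
\eta^0(x)=x_N-x_N^2+|x'|^2,
\]
in the spirit of the convexified weights of \cite{KSU}. Note that
\begin{equation}\label{eta}
|x|^2\le\eta^0(x)\le2|x|\qquad\text{for }|x|\le\tfrac12,\ x_N\ge0 .
\end{equation}

\begin{lemma}[Carleman estimate]\label{lcar}
For large $\tau$, $1\le\ell\le\tau^{1/2}$ and $w\in H_0^2(B_1)$,
\[
\tau\|\e^{-\ell\eta^0}w\|_{L^2}\le\|\e^{-\ell\eta^0}Lw\|_{L^2}.
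\]
\end{lemma}

\begin{proof}
We may take $w\in C_c^\infty(B_1)$. Let $\lambda=\zeta\cdot\zeta$, $\phi=\re\zeta\cdot x+\ell\eta^0$ and $v=\e^{\zeta\cdot x-\phi}w$. Then $|v|=\e^{-\ell\eta^0}|w|$ and $\e^{-\ell\eta^0}|Lw|=|A_+v+A_-v|$, where
\[
A_+=\Delta+|\nabla\phi|^2-\re\lambda,\qquad A_-=2\nabla\phi\cdot\nabla+\Delta\phi-i\im\lambda
\]
are symmetric and skew-symmetric, respectively. Since the Hessian of $\phi$ is $2\ell\operatorname{diag}(1,\dots,1,-1)$,
\[
\langle[A_+,A_-]v,v\rangle=8\ell\int\Big(|\partial_Nv|^2-|\nabla'v|^2+\big((\partial_N\phi)^2-|\nabla'\phi|^2\big)|v|^2\Big)\dd x .
\]
Furthermore,
\begin{align*}
(\partial_N\phi)^2-|\nabla'\phi|^2&=\tau^2(1-|\re\beta|^2)+O(\tau\ell),\\
|\nabla\phi|^2-\re\lambda&=\tau^2|\im\beta|^2+O(\tau\ell).
\end{align*}
The second relation gives $\|\nabla v\|^2\le\|A_+v\|\|v\|+(\tau^2|\im\beta|^2+C\tau\ell)\|v\|^2$. As $|\beta|\le1/2$, we obtain
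\begin{align*}
\|A_+v+A_-v\|^2&\ge\|A_+v\|^2-8\ell\|A_+v\|\|v\|+4\ell\tau^2\|v\|^2\\
&\ge(4\ell\tau^2-16\ell^2)\|v\|^2\ge\tau^2\|v\|^2 .\qedhere
\end{align*}
\end{proof}

With $\ell$ of order $\log\tau$, this converts any polynomial bound into an almost optimal one.

\begin{corollary}\label{ccar}
Let $0<r\le1/8$, $K\ge1$ and $0\le m\le2$. Suppose that $w=w_\zeta$ vanishes for $x_N<0$ and that
\[
\|w\|_{H^{k+1}(B_r)}\le C\tau^K,\qquad\|(L+\wt p)w\|_{H^k(B_r)}\le C\tau^{-m}.
\]
Then $\|w\|_{H^k(B_{r'})}\le C\tau^{-m-1+\eps}$, where $r'=\eps r^2/(8K+24)$.
\end{corollary}

\begin{proof}
By elliptic regularity, $w\in H^{k+2}_{\rm loc}(B_r)$. Take $\chi\in C_c^\infty(B_r)$ equal to $1$ on $B_{r/2}$. Apply Lemma \ref{lcar} to $\partial^\gamma(\chi w)$, sum over $|\gamma|\le k$, and absorb the terms containing $\wt p$ for large $\tau$. By \eqref{eta},
\[
\tau\sum_{|\gamma|\le k}\|\e^{-\ell\eta^0}\partial^\gamma(\chi w)\|_{L^2}\le C\tau^{-m}+C\tau^{K+1}\e^{-\ell r^2/4}.
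\]
Choose $\ell=4(K+3)r^{-2}\log\tau$. The last term is then $C\tau^{-2}$, and $\e^{\ell\eta^0}\le\tau^\eps$ on $B_{r'}\cap\{x_N\ge0\}$.
\end{proof}

\subsection{Proof of the uniqueness for potentials}\label{sec32}
We divide the proof of Proposition \ref{ploc} into five lemmas. The first provides matching exponential solutions of the two equations.

\begin{lemma}\label{lcgo}
For $\zeta$ as in \eqref{zeta} there are $a,\wt a$ such that
\[
(L+p)a=0,\quad(L+\wt p)\wt a=0\quad\text{in }B_1,\qquad\wt a=a\quad\text{in }B_1\cap\{x_N<0\},
\]
and, with $K=M_1+N+k+1$,
\begin{equation}\label{a1}
\|a-1\|_{H^k(B_1)}\le C\tau^{-1},\qquad\|a\|_{H^{k+1}(B_{1/8})}+\|\wt a\|_{H^{k+1}(B_{1/8})}\le C\tau^K .
\end{equation}
If $\beta$ is real, then in addition
\begin{equation}\label{a2}
\|\nabla a\|_{H^k(B_1)}\le C\tau^{-1/2},\qquad\|\nabla^2a\|_{H^k(B_1)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
We construct $a$ by H\"ahner's method \cite{Ha}. Let $p_0$ be the product of $p$ with a cutoff in $C_c^\infty(B_3)$ equal to $1$ on $B_2$. Rotate the axes temporarily so that $\re\zeta$ is parallel to $e_N$. In $(-\pi,\pi)^N$ use the basis $\e^{i\xi\cdot x}$, $\xi\in\mathbb Z^N+e_N/2$, and the Sobolev spaces that it defines. On this basis $L$ acts by $-|\xi|^2+2i\zeta\cdot\xi$, whose imaginary part has modulus at least $\tau$. So $L^{-1}$ has norm at most $\tau^{-1}$ on $H^k$, and a Neumann series solves
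\[
a-1=-L^{-1}(p_0a)
\]
with $a-1=O_{H^k}(\tau^{-1})$. For real $\zeta$ the multiplier also has modulus at least $|\xi|^2$. Then $a-1=O_{H^{k+2}}(1)$, and \eqref{a2} follows by interpolation.

Return to the original axes. The function $u=\e^{\zeta\cdot x}a$ solves $(\Delta+p)u=(\zeta\cdot\zeta)u$ in $B_2$. Let $s=1/(2\tau)$. Proposition \ref{pext} with $z=0$ and $R=1$ gives $\wt u$ in $B_1$, and we set $\wt a=\e^{-\zeta\cdot x}\wt u$.

To estimate $\wt a$ near a point $x\in B_{1/4}$ with $x_N\ge0$, we change the center. Let
\[
z=x-x_N(\re\beta,1),\qquad R=|x-z|+s .
\]
Then $z_N=0$, $z\in\OO$ and $B(z,R+s)\subset B_1$. The solution given by Proposition \ref{pext} in $B(z,R)$ agrees with $\wt u$ near $z$, hence in all of $B(z,R)$ by Theorem \ref{tuc}(a). Since $x-z$ is a nonnegative multiple of $\re\zeta$, we have $\re\zeta\cdot y\le\re\zeta\cdot x+C$ for $y\in B(z,R+s)$. As $B(x,s)\subset B(z,R)$, it follows that
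\[
\|\wt a\|_{L^2(B(x,s))}\le C\tau^{M_1}\e^{-\re\zeta\cdot x}\|u\|_{L^2(B(z,R+s))}\le C\tau^{M_1}.
\]
A covering by $O(\tau^N)$ such balls gives $\|\wt a\|_{L^2(B_{1/4})}\le C\tau^{M_1+N}$. By Caccioppoli's inequality, applied to the equations and their derivatives, each of the first $k+1$ derivatives of $a$ and $\wt a$ costs at most a factor $C\tau$ on a smaller ball. This proves \eqref{a1}.
\end{proof}

Next we use complex $\beta$ to show that $f$ is smooth in nearly tangential directions.

\begin{lemma}\label{ltan}
There is $r_2\in(0,1/8)$ such that $f$ is microlocally in $H^s$ at $(x,\xi)$ for all $s\ge0$, all $x\in B_{r_2}$ and all $\xi$ with $|\xi_N|<|\xi'|/4$.
\end{lemma}

\begin{proof}
The function $w=\wt a-a$ satisfies $(L+\wt p)w=fa$. By Corollary \ref{ccar} with $m=0$, $w=O_{L^2}(\tau^{-1/2})$ in a ball $B_r$, $r=r_1$. Thus $Lw=f+O_{L^2}(\tau^{-1/2})$ in $B_r$, and every term vanishes for $x_N<0$.

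Put $B_r^+=B_r\cap\{x_N\ge0\}$, and take $\chi\in C_c^\infty(B_r)$ equal to $1$ on $B_{r/2}$. If $b$ is smooth and $\zeta\cdot\nabla b=0$, testing the equation against $\chi b$ gives
\begin{equation}\label{test}
\Big|\int\chi fb\dd y\Big|\le C\tau^{-1/2}\|b\|_{C^2(B_r^+)}+C\tau\sup_{B_r^+\setminus B_{r/2}}|b| .
\end{equation}

After a rotation of the variables $x'$, it suffices to consider $\xi^0=e_1-\alpha_0e_N$ with $|\alpha_0|<1/4$. Choose nonnegative functions $n_1\in C_c^\infty(\{|\xi'-e_1|<1/2\})$ and $n_2\in C_c^\infty(-1/4,1/4)$ with $n_1(e_1)n_2(\alpha_0)>0$. The entire function $\widehat{n_1}$ satisfies, for all $\gamma$ and $J$,
\[
|\partial^\gamma\widehat{n_1}(z)|\le C_{\gamma,J}(1+|z|)^{-J}\sup_{\xi'\in\operatorname{supp}n_1}\e^{\xi'\cdot\im z},\qquad z\in\mathbb C^{N-1}.
\]
Let $r_2=r/200$. Fix an arbitrary integer $m\ge1$, on which constants may now depend. For large $\mu$, $x\in B_{r_2}$ and $|\alpha|\le1/4$, take
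\[
\tau=\mu^m,\qquad\ell=\frac{16}{r}\log\tau,\qquad\beta=\Big(\alpha+\frac{i\ell}{\mu}\Big)e_1,
\]
\[
b_\alpha(y)=\widehat{n_1}(z),\qquad z=\mu\big(y'-x'-(y_N-x_N)\beta\big).
\]
Then $\zeta\cdot\nabla b_\alpha=0$. For $y\in B_r^+$ and $\xi'\in\operatorname{supp}n_1$,
\[
\e^{\xi'\cdot\im z}=\e^{-\ell\xi_1(y_N-x_N)}\le\tau^{1/8}\e^{-\ell y_N/2}.
\]
If also $y\notin B_{r/2}$, there are two cases. Either $y_N\ge r/4$, and then $\e^{-\ell y_N/2}\le\tau^{-2}$. Or $y_N<r/4\le|y'|$, and then $|z|\ge\mu r/8$, so that $(1+|z|)^{-2m}\le C\tau^{-2}$. Hence \eqref{test} yields
\begin{equation}\label{test2}
\Big|\int\chi fb_\alpha\dd y\Big|\le C\mu^2\tau^{-3/8}.
\end{equation}

We now superpose these test functions so as to cancel the imaginary part of $\beta$. Write
\[
b_\alpha(y)=\int n_1(\xi')\,\e^{i\mu\xi'\cdot(x'-y')}\,\e^{i(\alpha+i\ell/\mu)t}\dd\xi',\qquad t=\mu\xi_1(y_N-x_N),
\]
and let $n_{2,J}=\sum_{j<J}(i\ell/\mu)^jn_2^{(j)}/j!$. Integration by parts gives
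\[
\int n_{2,J}(\alpha)\,\e^{i(\alpha+i\ell/\mu)t}\dd\alpha=\widehat{n_2}(-t)\,\e^{-\ell t/\mu}\sum_{j<J}\frac{(\ell t/\mu)^j}{j!}.
\]
For real $\theta$ one has $|1-\e^{-\theta}\sum_{j<J}\theta^j/j!|\le|\theta|^J\e^{|\theta|}$. Also $|t|^J\widehat{n_2}(-t)$ is bounded, and $|\ell t/\mu|\le32\log\tau$ for $y\in B_r$. So the last display equals $\widehat{n_2}(-t)+O((\ell/\mu)^J\tau^{32})$, and the error is $O(\tau^{-1})$ if $J=34m$. Integrating \eqref{test2} against $n_{2,J}$, we find
\[
\Big|\iiint n_1(\xi')n_2(\alpha)\,\e^{i\mu(x-y)\cdot(\xi',-\alpha\xi_1)}(\chi f)(y)\dd y\dd\alpha\dd\xi'\Big|\le C\mu^2\tau^{-3/8}.
\]
With $n(\xi)=n_1(\xi')n_2(-\xi_N/\xi_1)/\xi_1$, this reads
\[
\sup_{B_{r_2}}|n(D_x/\mu)(\chi f)|\le C\mu^{N+2-3m/8}.
\]
Here $n(\xi^0)>0$, $m$ is arbitrary, and $r_2$ does not depend on $m$. Lemma \ref{lmic}(c) completes the proof.
\end{proof}

Let $f_0$ be the product of $f$ with a cutoff in $C_c^\infty(B_{r_2})$ equal to $1$ on $B_{r_2/2}$. For $|\alpha|\le1/8$ and $0\le h\le1$, set
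\[
P=\partial_N+\alpha\partial_1+h\Delta .
\]
By Lemma \ref{ltan}, $P$ is elliptic wherever $f_0$ is singular. This yields a second primitive of $f_0$ with good bounds.

\begin{lemma}\label{lZ}
There are functions $Z=Z_{\alpha,h}$, vanishing for $x_N\le0$, such that in $B_1$, uniformly in $\alpha$ and $h$,
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\|P^2Z-f_0\|_{C^k}\le Ch^2$;
\item for $h>0$, $Z\in H^{k+4}$ and $\|Z\|_{W^{k+2,\infty}}+\|PZ\|_{W^{k+1,\infty}}\le Ch^{-\eps}$;
\item $\|Z_{\alpha,h}-Z_{\alpha,0}\|_{H^1}\le Ch$;
\item $\|\partial_\alpha^j\nabla Z_{\alpha,0}\|_{C^{1/2}}\le C_j$ for every $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a symbol $m\in S^0$ which vanishes if $|\xi|\le1$ or $|\xi_N|\le|\xi'|/6$, and equals $1$ if $|\xi|\ge2$ and $|\xi_N|\ge|\xi'|/5$. By Lemmas \ref{ltan} and \ref{lmic}(a), $(1-m(D_x))f_0$ is smooth. On the support of $m$, the symbol $P(\xi)=i(\xi_N+\alpha\xi_1)-h|\xi|^2$ satisfies $|P(\xi)|\ge c|\xi|(1+h|\xi|)$. Therefore
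\begin{equation}\label{sym}
|\partial_\xi^\gamma\partial_\alpha^j(mP^{-l})|\le C_{\gamma,j}\,|\xi|^{-l-|\gamma|}(1+h|\xi|)^{-l},\qquad l=1,2,3 .
\end{equation}
In particular, $\partial_\alpha^j(mP^{-2})$ is bounded in $S^{-2}$, $h^\eps mP^{-l}$ is bounded in $S^{-l-\eps}$, and $\partial_h(mP^{-2})=2|\xi|^2mP^{-3}$ is bounded in $S^{-1}$. For fixed $h>0$, $mP^{-2}\in S^{-4}$. By Lemma \ref{lmic}(b), the function $Z^1=(mP^{-2})(D_x)f_0$ satisfies (b)--(d).

It remains to correct its support. Since $\OO$ is open, \eqref{half} and \eqref{fO} show that $\operatorname{supp}f_0\subset\{x_N\ge2d\}$ for some $d>0$. Take a smooth function $\vartheta(x_N)$ equal to $0$ for $x_N\le0$ and to $1$ for $x_N\ge d$. Put
\[
f_1=f_0-P^2(\vartheta Z^1)=\vartheta\,(1-m(D_x))f_0-[P^2,\vartheta]Z^1 .
\]
By Lemma \ref{lmic}(b), the functions $\partial_\alpha^jZ^1$ and $\partial_hZ^1$ are bounded in $C^\infty(\{x_N<2d\})$. Hence $\vartheta Z^1$ still satisfies (b)--(d), and $\partial_\alpha^jf_1$ and $\partial_hf_1$ are bounded in $C^\infty(\R^N)$. Moreover $f_1=0$ for $x_N\le0$.

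On smooth functions vanishing for $x_N\le0$, the operator
\[
\mathcal Ju(x)=\int_0^\infty u\big(x-t(e_N+\alpha e_1)\big)\dd t
\]
is continuous, depends smoothly on $\alpha$, commutes with derivatives, and inverts $\partial_N+\alpha\partial_1$. Thus $P\mathcal J(1-h\Delta\mathcal J)=1-h^2\Delta^2\mathcal J^2$. The function
\[
Z=\vartheta Z^1+\mathcal J^2(1-h\Delta\mathcal J)^2f_1
\]
satisfies (b)--(d), and $P^2Z=f_0-f_1+(1-h^2\Delta^2\mathcal J^2)^2f_1$ gives (a).
\end{proof}

From now on $\zeta$ is real:
\[
\zeta=\tau(e_N+\alpha e_1),\qquad|\alpha|\le\tfrac18,\qquad h=\frac1{2\tau},\qquad L=h^{-1}P .
\]
Let $g\in L^\infty(\R^N)$ equal $\partial_1^kp$ in $B_1$ and zero elsewhere. After the first terms of the expansion of $\wt a$ are removed, the potential $p$ itself appears as a source.

\begin{lemma}\label{lsec}
There are $r_3\in(0,r_2/2)$ and functions $v,E_0,E_1$, depending on $(\tau,\alpha)$ and vanishing for $x_N<0$, such that
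\begin{equation}\label{veq}
Lv=\dv\big(g\nabla Z_{\alpha,0}+E_1\big)+E_0\qquad\text{in }B_{r_3},
\end{equation}
\[
\|v\|_{L^2(B_{r_3})}+\|E_1\|_{L^2(B_{r_3})}\le C\tau^{-1/2+2\eps},\qquad\|E_0\|_{L^2(B_{r_3})}\le C\tau^{2\eps}.
\]
\end{lemma}

\begin{proof}
Set $F=hPZ_{\alpha,h}$ and $V=-2h^2\nabla Z_{\alpha,h}$. By Lemma \ref{lZ}, in $B_{r_2/2}$ we have
\begin{gather*}
LF=f+O_{C^k}(\tau^{-2}),\qquad LV=-2\nabla F,\\
F=O_{W^{k+1,\infty}}(\tau^{-1+\eps}),\qquad V=O_{W^{k+1,\infty}}(\tau^{-2+\eps}).
\end{gather*}
The function $w_1=\wt a-\e^Fa$ vanishes for $x_N<0$ and is $O_{H^{k+1}}(\tau^K)$. Using $(L+\wt p)a=-fa$ and \eqref{a2}, we get
\begin{align}
(L+\wt p)w_1&=-\e^F\big[(LF-f+\nabla F\cdot\nabla F)a+2\nabla F\cdot\nabla a\big]\nonumber\\
&=-2\nabla F\cdot\nabla a+O_{H^k}(\tau^{-2+2\eps}).\label{w1}
\end{align}
This is $O_{H^k}(\tau^{-3/2+\eps})$. By Corollary \ref{ccar}, $w_1=O_{H^k}(\tau^{-5/2+2\eps})$ in a ball $B_{r_3}$. By \eqref{a2}, the same bound holds for $w_2=w_1-V\cdot\nabla a$.

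Since $La=-pa$, we have in the sense of distributions
\[
L(V\cdot\nabla a)=-2\nabla F\cdot\nabla a-\dv(paV)+pa\dv V+2\sum_{i,j}\partial_iV_j\,\partial_i\partial_ja .
\]
The last two terms are $O_{H^k}(\tau^{-2+\eps})$ by \eqref{a2}. Subtracting this from \eqref{w1} gives
\begin{equation}\label{w2}
Lw_2=\dv(paV)+O_{H^k}(\tau^{-2+2\eps})\qquad\text{in }B_{r_3}.
\end{equation}

Now $p(a-1)V=O_{H^k}(\tau^{-3+\eps})$. Every term of $\partial_1^k(pV)-gV$ has at most $k-1$ derivatives on $p$ and at most $k$ on $V$, and there is no such term if $k=0$. Together with Lemma \ref{lZ}(c), this shows that
\[
\partial_1^k(paV)=-2h^2g\nabla Z_{\alpha,0}+O_{L^2}(\tau^{-3+\eps})+O_{H^1}(\tau^{-2+\eps}).
\]
All the remainders above vanish for $x_N<0$. Apply $-(2h^2)^{-1}\partial_1^k$ to \eqref{w2} and set $v=-(2h^2)^{-1}\partial_1^kw_2$. The $L^2$ remainder of the last display gives $E_1$, and the other remainders give $E_0$.
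\end{proof}

At frequencies of order $\tau^{1/2}$, the operator $L$ behaves like a backward heat operator in the direction of $\zeta$. A small solution of \eqref{veq} that vanishes for $x_N<0$ can therefore exist only if the source is small at slightly higher transverse frequencies. The next lemma makes this precise.

\begin{lemma}\label{lgain}
Let $\delta=\eps r_3/64$, $x^0\in B_\delta$, $|\alpha_0|<1/8$ and $\xi^0=e_1-\alpha_0e_N$. If $\xi^0\cdot\nabla Z_{\alpha_0,0}(x^0)\ne0$, then $p$ is microlocally in $H^{k+1/3}$ at $(x^0,\xi^0)$.
\end{lemma}

\begin{proof}
Write $r=r_3$, $Z_\alpha=Z_{\alpha,0}$ and $\alpha(\xi)=-\xi_N/\xi_1$. By Lemma \ref{lZ}(d), there are a neighborhood $\mathcal N\subset B_\delta$ of $x^0$ and a closed ball $\Sigma$ centered at $\xi^0$ such that, for $x\in\mathcal N$ and $\xi\in\Sigma$,
\begin{equation}\label{ell}
\tfrac12\le\xi_1\le|\xi|\le2,\qquad|\alpha(\xi)|<\tfrac18,\qquad|\xi\cdot\nabla Z_{\alpha(\xi)}(x)|\ge c>0 .
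\end{equation}
Define $\mu>0$ by $\mu^2=32r^{-1}\tau\log\tau$, and let $\ell(\xi)=|\xi|^2/(2\tau)$. Then
\begin{equation}\label{ellb}
4r^{-1}\log\tau\le\ell(\xi)\le64r^{-1}\log\tau\qquad\text{for }\xi\in\mu\Sigma .
\end{equation}

\emph{Step 1: an estimate on each slice.}
Fix $\alpha$ and let $\Sigma_\alpha=\{\xi\in\mu\Sigma:\alpha(\xi)=\alpha\}$, equipped with the measure $\mathrm d\xi'$. For compactly supported $u$ and $\xi\in\Sigma_\alpha$, put
\[
\mathcal Tu(\xi)=\int\e^{-i\xi\cdot y-\ell(\xi)y_N}u(y)\dd y .
\]
If $u$ is supported in $B_1\cap\{y_N\ge d\}$ with $d\ge0$, then Minkowski's inequality in $y_N$, Plancherel's theorem in $y'$ and \eqref{ellb} give
\begin{equation}\label{T}
\|\mathcal Tu\|_{L^2(\Sigma_\alpha)}\le C\tau^{-4d/r}\|u\|_{L^2}.
\end{equation}
Moreover $\mathcal T(\nabla u)=(i\xi+\ell e_N)\mathcal Tu$. Since $\zeta\cdot\xi=0$ and $2\tau\ell=|\xi|^2$,
\begin{equation}\label{TL}
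\mathcal T(Lu)=(2i\ell\xi_N+\ell^2)\,\mathcal Tu .
\end{equation}

Let $\chi_\alpha(y)=\chi_1(y'-\alpha y_Ne_1)\chi_2(y_N)$, where $\chi_1$ and $\chi_2$ are smooth, supported within distance $r/2$ of the origin, and equal to $1$ within distance $r/4$. Then $\chi_\alpha\in C_c^\infty(B_r)$, $\chi_\alpha=1$ on $B_\delta$, and $\zeta\cdot\nabla\chi_\alpha=0$ for $|y_N|<r/4$. By \eqref{veq},
\[
L(\chi_\alpha v)=\dv\big(\chi_\alpha g\nabla Z_\alpha+\chi_\alpha E_1+2v\nabla\chi_\alpha\big)+2v\,\zeta\cdot\nabla\chi_\alpha+O_{L^2}(\tau^{2\eps}),
\]
with all terms supported in $\{y_N\ge0\}$. Apply $\mathcal T$ and use \eqref{TL}. Estimate the term $v\,\zeta\cdot\nabla\chi_\alpha$ by \eqref{T} with $d=r/4$, and the others by \eqref{T} with $d=0$. Since $\mu\ell\,\tau^{-1/2+2\eps}\le C\tau^{3\eps}$, we obtain
\begin{equation}\label{slice}
\|\xi\cdot\mathcal T(\chi_\alpha g\nabla Z_\alpha)\|_{L^2(\Sigma_\alpha)}\le C\tau^{3\eps}.
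\end{equation}

\emph{Step 2: integration over the slices.}
For $\xi\in\mu\Sigma$ define
\begin{gather*}
\sigma(y,\xi)=\mu^{-1}\e^{-\ell(\xi)y_N}\chi_{\alpha(\xi)}(y)\;\xi\cdot\nabla Z_{\alpha(\xi)}(y),\\
S(\xi)=\int\e^{-i\xi\cdot y}\sigma(y,\xi)g(y)\dd y,
\end{gather*}
and extend $S$ by zero. Since $\mathrm d\xi=\xi_1\dd\xi'\dd\alpha$, estimate \eqref{slice} implies
\begin{equation}\label{S}
\|S\|_{L^2(\R^N)}\le C\mu^{-1/2}\tau^{3\eps}.
\end{equation}

\emph{Step 3: division by the amplitude.}
Recall that $\sigma=0$ for $y_N\le0$, and note that $\e^{\ell(\xi)|x_N|}\le\tau^\eps$ on $B_\delta$ by \eqref{ellb}. Lemma \ref{lZ}(d) and \eqref{ell} show that, for $\xi\in\mu\Sigma$ and $x\in\mathcal N$,
\begin{align*}
\|\partial_\xi^\gamma\sigma(\cdot,\xi)\|_{C^{1/2}(\R^N)}&\le C_\gamma\,\mu^{-|\gamma|}(\log\tau)^{|\gamma|+1},\\
|\partial_\xi^\gamma\big(1/\sigma(x,\xi)\big)|&\le C_\gamma\,\tau^\eps\mu^{-|\gamma|}(\log\tau)^{|\gamma|}.
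\end{align*}
Choose a smooth $n\ge0$ supported in the interior of $\Sigma$ with $n(\xi^0)>0$. For $x\in\mathcal N$, let
\begin{align*}
K_1(x,y)&=(2\pi)^{-N}\int\e^{i(x-y)\cdot\xi}\,\frac{n(\xi/\mu)}{\sigma(x,\xi)}\dd\xi,\\
K_2(x,y)&=(2\pi)^{-N}\int\e^{i(x-y)\cdot\xi}\,n(\xi/\mu)\,\frac{\sigma(y,\xi)-\sigma(x,\xi)}{\sigma(x,\xi)}\dd\xi .
\end{align*}
If $\check S$ is the inverse Fourier transform of $S$, then
\[
n(D_x/\mu)g(x)=\int K_1(x,y)\check S(y)\dd y-\int K_2(x,y)g(y)\dd y .
\]
Integrating by parts $N+1$ times in $\xi$, we find
\[
|K_1(x,y)|+|x-y|^{-1/2}|K_2(x,y)|\le C\tau^{2\eps}\mu^N(1+\mu|x-y|)^{-N-1}.
\]
Young's inequality, \eqref{S} and $\tau\le\mu^2$ now give, for all large $\mu$,
\[
\|n(D_x/\mu)g\|_{L^2(\mathcal N)}\le C\tau^{5\eps}\mu^{-1/2}\le C\mu^{-2/5}.
\]
By Lemma \ref{lmic}(c), $\partial_1^kp$ is in $H^{1/3}$ at $(x^0,\xi^0)$. Since $\partial_1^k$ is elliptic there, $p$ is in $H^{k+1/3}$ at this point.
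\end{proof}

\begin{proof}[Proof of Proposition \ref{ploc}]
Since $p$ is $k$-rough, Lemma \ref{lgain} forces
\[
(\partial_1-\alpha\partial_N)Z_{\alpha,0}=0\quad\text{in }B_\delta\qquad\text{for all }|\alpha|<\tfrac18 .
\]
Apply $(\partial_N+\alpha\partial_1)^2$ and use Lemma \ref{lZ}(a) with $h=0$. This gives $(\partial_1-\alpha\partial_N)f=0$ in $B_\delta$. Comparing two values of $\alpha$, we obtain $\partial_Nf=0$ in $B_\delta$. As $f=0$ for $x_N<0$, it vanishes in $B_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $\OO\ne\Omega$. Since $\Omega$ is connected, $\partial\OO$ meets $\Omega$. Taking $z\in\OO$ close to such a point, we find a ball $B(z,R)\subset\OO$, with closure in $\Omega$, and a point $x^*\in\partial B(z,R)\setminus\OO$. Choose the axes so that $x^*=z+Re_N$.

For $\varrho>0$ let $x^\varrho=x^*-\frac12\delta\varrho\,e_N$. If $\varrho$ is small, then $B(x^\varrho,3\varrho)\Subset\Omega$, and every $x\in\overline{B(x^\varrho,3\varrho)}$ with $x_N\le x_N^\varrho$ satisfies
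\[
|x-z|^2\le9\varrho^2+(R-\tfrac12\delta\varrho)^2<R^2 .
\]
Thus \eqref{half} holds in the coordinates $(x-x^\varrho)/\varrho$. By Proposition \ref{ploc}, $p=\wt p$ in $B(x^\varrho,\delta\varrho)$. In this ball $\psi_j-\varphi_j$ solves $(\Delta+p+\lambda_j)u=0$, and it vanishes in the lower half. By Theorem \ref{tuc}(a), it vanishes in the whole ball. Hence $x^*\in B(x^\varrho,\delta\varrho)\subset\OO$, which is a contradiction.

So $\OO=\Omega$, and $p=\wt p$ by \eqref{fO}. Taking traces gives $\Psi_j=\Phi_j$. Therefore multiplication by $(0,q-\wt q)$, which is the operator $\wt H-H$, annihilates a basis of $\LL$. It follows that $q=\wt q$.
\end{proof}

\subsection{Proof of the uniqueness for initial data}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $y=\wt y$ in $(t_0,t_1)\times\omega$. Both semigroups are analytic, so $y=\wt y$ in $(0,\infty)\times\omega$. Let $\Pi_\lambda$ and $\wt\Pi_\lambda$ be the orthogonal projections onto $\ker(H-\lambda)$ and $\ker(\wt H-\lambda)$. Then
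\[
\sum_\lambda\e^{-\lambda t}\big(\Pi_\lambda Y_0-\wt\Pi_\lambda\wt Y_0\big)=0\quad\text{in }\omega,\qquad t>0,
\]
where $\lambda$ runs over the union of the two spectra. Letting $t\to\infty$ and removing the leading terms one at a time, we find that $\Pi_\lambda Y_0=\wt\Pi_\lambda\wt Y_0$ in $\omega$ for every $\lambda$.

By (H2), $\Pi_{\lambda_j}Y_0=c_j\Phi_j$ with $c_j=\langle Y_0,\Phi_j\rangle$. By (H3), the elements
\[
\Psi_j=c_j^{-1}\wt\Pi_{\lambda_j}\wt Y_0
\]
satisfy $\|\Psi_j\|\le c^{-1}j^M\|\wt Y_0\|$. Theorem \ref{thm3} now gives $\wt p=p$, $\wt q=q$ and $\Psi_j=\Phi_j$. In particular $\wt H=H$, and $\wt Y_0=\sum_j\wt\Pi_{\lambda_j}\wt Y_0=\sum_jc_j\Phi_j=Y_0$.
\end{proof}

\begin{remark}
Up to the identity $\OO=\Omega$, the boundary condition enters only through self-adjointness and the polynomial growth of the eigenvalues. Hence Theorems \ref{thm1} and \ref{thm3} also hold, without $q$, for Dirichlet or Neumann conditions. The exponent $1/3$ in \eqref{rough} can be replaced by any number in $(0,1/2)$ by decreasing $\eps$.
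\end{remark}

\section{Genericity and necessity of the assumptions}\label{sec4}
\subsection{Proof of the genericity}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(\theta_j)$ be a dense sequence in the unit sphere of $\R^N$, and set
\[
g_0(x)=\sum_{j\ge1}2^{-j(k+1/4)}\cos(2^j\theta_j\cdot x)\in C^k(\overline\Omega).
\]
For a nonzero $\chi\in C_c^\infty(\Omega)$ and $|\xi-2^j\theta_j|\le1$,
\[
\widehat{\chi g_0}(\xi)=\tfrac12\,2^{-j(k+1/4)}\widehat\chi(\xi-2^j\theta_j)+O(2^{-j(k+1)}).
\]
The entire function $\widehat\chi$ does not vanish identically on the unit ball. So for large $j$ the ball $B(2^j\theta_j,1)$ contributes at least $c\,2^{j/6}$ to \eqref{rough}. Every nonempty open cone contains infinitely many of these balls. Hence $g_0$ is $k$-rough.

Choose $g_m\in C_c^\infty(\Omega)$, $m\ge1$, with $\|g_m\|_{C^k}\le1$ and with dense span in $C_0(\Omega)$. Let $\varsigma_m$ and $\varsigma_m'$ be independent random variables, uniformly distributed in $[-1,1]$, and define
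\[
p^*=\sum_{m\ge0}2^{-m}\varsigma_mg_m,\qquad y^*=\sum_{m\in\mathbb Z^N}(1+|m|)^{-n-N-1}\varsigma_m'u_m .
\]
These series converge normally in $C^k$ and $C^n$, so $(p^*,y^*)$ ranges in a compact set. Fix $(p,q,Y_0)$ and $s>0$. Below, $H$ and $\Phi_j$ refer to $(p+sp^*,q)$.

\emph{Condition \textup{(H1)}.} By Lemma \ref{lmic}(a), it suffices to check \eqref{rough} for a fixed countable family of pairs $(\chi,\mathcal C)$. For each pair, the functions with a finite integral form a linear space that does not contain $g_0$. When the other variables are fixed, $p+sp^*$ lies in this space for at most one value of $\varsigma_0$. By Fubini's theorem, (H1) holds almost surely.

\emph{Condition \textup{(H2)}.} We adapt the classical splitting argument of \cite{Al,Uh}. For $m\ge1$, let $\mathcal A_m$ be the event that the compression of the multiplication by $(g_m,0)$ to some eigenspace of $H$ is not scalar. It is an $F_\sigma$ set, by compactness of the resolvent. Suppose that two orthonormal eigenvectors, with first components $\varphi$ and $\varphi'$, have the same eigenvalue. Then $\varphi\varphi'\not\equiv0$ by Theorem \ref{tuc}(a), so $\int g_m\varphi\varphi'\ne0$ for some $m$, and $\mathcal A_m$ occurs.

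Now fix $m$ and all the variables except $\varsigma=\varsigma_m$. By \cite[Theorem VII.3.9]{Ka}, $H(\varsigma)$ has an orthonormal eigenbasis $\Phi^i(\varsigma)$ with eigenvalues $\lambda^i(\varsigma)$, all analytic in $\varsigma$. Outside a countable set of values of $\varsigma$, two branches $\lambda^i$ and $\lambda^j$ agree only if they are identical. For identical branches, differentiation of the eigenvalue equation gives $\langle H'\Phi^i,\Phi^j\rangle=(\lambda^i)'\delta_{ij}$. Thus $\mathcal A_m$ occurs for at most countably many $\varsigma$, and it has probability zero.

\emph{Condition \textup{(H3)}.} Fix $p^*$ such that (H2) holds, and let $c_j=\langle Y_0+s(y^*,y^*_{|\Gamma}),\Phi_j\rangle$. By Lemma \ref{lweyl}, $c_j$ is an affine function of $\varsigma'_{m_j}$ whose slope has modulus at least $cj^{-M_2}$, for some $c,M_2>0$. Therefore
\[
\mathbb P(c_j=0)=0,\qquad\mathbb P\big(|c_j|\le j^{-M_2-2}\big)\le Cj^{-2}.
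\]
The Borel--Cantelli lemma gives (H3) almost surely. This proves (a).

\emph{Proof of \textup{(b)}.} By (a) and Theorem \ref{thm1}, it remains to show that the triples which are not identifiable form an $F_\sigma$ set. Let $(l_i)$ be a dense sequence in $L^1(\Omega)\times L^1(\Gamma)\times\LL$, viewed as functionals on $\X_k$. They separate points. The set in question is $\bigcup_m\mathcal F_m$, where $X\in\mathcal F_m$ if some $\wt X$ gives the same observation as $X$ and satisfies
\[
\|\wt X\|_{\X_k}\le m,\qquad\max_{i\le m}|l_i(X-\wt X)|\ge1/m .
\]
Let $X_j\in\mathcal F_m$ converge to $X$. Along a subsequence, the associated $\wt X_j$ converge weakly-$*$ to some $\wt X$, and both inequalities pass to the limit. The solutions for $X_j$ and $\wt X_j$ are bounded in $L^2(0,T;\mathbb H^1)\cap H^1(0,T;(\mathbb H^1)')$. By the Aubin--Lions lemma they are relatively compact in $L^2(0,T;\LL)$. We can thus pass to the limit in the weak formulation, and they converge to the solutions for $X$ and $\wt X$. Hence $X\in\mathcal F_m$, and $\mathcal F_m$ is closed.
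\end{proof}

\subsection{Examples of nonuniqueness}

\begin{proof}[Proof of Proposition \ref{pex}]
(a) We have $\varphi_1\in C^{k+1}(\Omega)$, and by Theorem \ref{tuc}(a) there is a ball in $\Omega\setminus\overline\omega$ on which $|\varphi_1|\ge c>0$. Take a smooth $\chi\ne0$ supported in this ball with $|\chi|\le c/2$. Set
\[
\wt p=p-\frac{(\Delta+p+\lambda_1)\chi}{\varphi_1+\chi},\qquad\wt q=q,\qquad\wt Y_0=\Phi_1+(\chi,0),
\]
where the quotient is zero outside the ball. This triple belongs to $\X_k$. Its solution is $\e^{-\lambda_1t}\wt Y_0$, which agrees with $\e^{-\lambda_1t}\Phi_1$ in $\omega$.

(b) Use polar coordinates in $\Omega=\{1<r<2\}$, with $D=I$ and $\omega\subset\{|\theta|<\pi/4\}$. Let $W\ne0$ be a smooth even function on the circle, supported in $\{\pi/4<|\theta|<\pi/2\}$, and let $\wt W=W(\cdot+\pi)\ne W$. For a smooth function $V(r)$, put
\[
p=V+r^{-2}W,\quad q=r^{-2}W,\qquad\wt p=V+r^{-2}\wt W,\quad\wt q=r^{-2}\wt W .
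\]
The operator $-\partial_\theta^2-W$ has an orthonormal basis of even or odd eigenfunctions $w_i$, with eigenvalues $\kappa_i$. The functions $\wt w_i=w_i(\cdot+\pi)$ form such a basis for $-\partial_\theta^2-\wt W$, with the same eigenvalues and parities. For $|\theta|<\pi/4$ both solve $-w''=\kappa_iw$. Hence $w_i=a_i\wt w_i$ there, for some constants $a_i$.

The energy $E_i=(w_i')^2+(1+|\kappa_i|)w_i^2$ satisfies $|E_i'|\le CE_i$ uniformly in $i$. So $a_i^2=E_i(0)/E_i(\pi)$ is bounded. Therefore $w_i\mapsto a_i\wt w_i$, acting in the angular variable, defines a bounded operator $\mathcal U$ on $\LL$, and $\mathcal UY=Y$ in $\omega$ for every $Y$. On the $i$-th angular mode, $H$ and $\wt H$ reduce to the same radial operator. Thus $\e^{-t\wt H}\mathcal U=\mathcal U\e^{-tH}$, and $(\wt p,\wt q,\mathcal UY_0)$ gives the same observation as $(p,q,Y_0)$.

To arrange (H2), we apply the splitting argument from the proof of Theorem \ref{thm2} twice. Each time it suffices to check that, on every multiple eigenspace, some permitted perturbation has a nonscalar compression.

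First we vary $W$ among the even functions with the prescribed support. If all compressions were scalar, two orthonormal eigenfunctions with the same eigenvalue would have equal squares on an interval. They would then be proportional, which is impossible. So we may take the $\kappa_i$ distinct.

Next we vary $V$. If all compressions were scalar, two orthonormal eigenvectors $R(r)w_i$ and $R^*(r)w_j$ with the same eigenvalue would satisfy $R^2=(R^*)^2$. On an interval where $R\ne0$, the radial equations then give $\kappa_i=\kappa_j$. So $i=j$ and $R=\pm R^*$, again a contradiction.
\end{proof}

\appendix
\section{Unique continuation and microlocal regularity}\label{app}
We state here the classical results used above.

\begin{theorem}\label{tuc}
Let $V\in L^\infty(\R^N)$ be independent of time.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item A solution $u\in H^2_{\rm loc}$ of $(\Delta+V)u=0$ in a connected open set which vanishes in a nonempty open subset vanishes identically.
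\item If $u\in C(\R;L^2(B(z,R)))$ solves $\partial_t^2u=(\Delta+V)u$ and $u=\partial_tu=0$ at $t=0$, then $u=0$ for $|t|+|x-z|<R$.
\item Let $0<\eta<R$ and $0<S\le R$. If $u\in H^1((-S,S)\times B(z,R))$ solves $\partial_t^2u=(\Delta+V)u$ and vanishes in $(-S,S)\times B(z,\eta)$, then $u=0$ for $|t|+|x-z|<S$.
\end{enumerate}
\end{theorem}

For (a), see \cite[Section 17.2]{Ho}. Part (b) follows from the local energy inequality, after extending $u$ by zero across $t=0$ and mollifying in time. Part (c) is the global form of Tataru's theorem \cite{Ta}; see \cite[Theorem 3.24]{LL}.

A function $u\in L^2_{\rm loc}$ is \emph{microlocally in $H^s$ at $(x^0,\xi^0)$}, where $s\ge0$ and $\xi^0\ne0$, if
\[
\int_{\mathcal C}|\xi|^{2s}|\widehat{\chi u}|^2\dd\xi<\infty
\]
for some $\chi\in C_c^\infty$ with $\chi(x^0)\ne0$ and some open cone $\mathcal C\ni\xi^0$. We write $m\in S^d$ if $|\partial^\gamma m(\xi)|\le C_\gamma(1+|\xi|)^{d-|\gamma|}$ for all $\gamma$.

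\begin{lemma}\label{lmic}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The integral above stays finite if $\chi$ is replaced by a cutoff supported in $\{\chi\ne0\}$ and $\mathcal C$ by a closed subcone. If $u$ has compact support and is in $H^s$ at $(x,\xi)$ for all $x$ and all $\xi\ne0$ in a closed cone, then $|\xi|^s\widehat u$ is square integrable on this cone. If $A$ is a pseudodifferential operator of order $d\ge0$, elliptic at $(x^0,\xi^0)$, and $Au$ is in $H^s$ there, then $u$ is in $H^{s+d}$ there.
\item Let $m\in S^{-d}$ with $d>0$. The kernel of $m(D_x)$ is integrable, and it is smooth away from the origin. If $d\ge1$, then $m(D_x)$ maps $L^\infty$ into $C^{1/2}$. These bounds are uniform on bounded subsets of $S^{-d}$.
\item Let $u\in L^2(\R^N)$, and let $0\le n\in C_c^\infty(\R^N\setminus\{0\})$ with $n(\xi^0)>0$. Suppose that $\|n(D_x/\mu)u\|_{L^2(\mathcal N)}\le C\mu^{-s'}$ for all large $\mu$, where $\mathcal N$ is a neighborhood of $x^0$. Then $u$ is in $H^s$ at $(x^0,\xi^0)$ for $0\le s<s'$.
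\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the smoothness in (b) are standard; see \cite[Section 18.1]{Ho}. The kernel of the dyadic piece of $m$ at $|\xi|\sim2^j$ has $L^1$ norm $O(2^{-jd})$, and its gradient has $L^1$ norm $O(2^{j(1-d)})$. Summing over $j$ gives the rest of (b).

For (c), take $\chi\in C_c^\infty(\mathcal N)$ with $\chi(x^0)\ne0$. The function $\chi\,n(D_x/\mu)u$ is $O(\mu^{-s'})$ in $L^2$ and $O(\mu^J)$ in $H^J$ for every $J$. Interpolating with $J$ large, we see that it is $O(\mu^{-c})$ in $H^s$ for some $c>0$. Hence $\chi\,m(D_x)u\in H^s$, where $m(\xi)=\int_1^\infty n(\xi/\mu)\,\mu^{-1}\dd\mu$. This symbol belongs to $S^0$ and is elliptic at $\xi^0$, so (a) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} E. M. Ait Ben Hassi, S. E. Chorfi and L. Maniar, \emph{An inverse problem of radiative potentials and initial temperatures in parabolic equations with dynamic boundary conditions}, J. Inverse Ill-Posed Probl. \textbf{30} (2022).

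\bibitem{Al} J. H. Albert, \emph{Genericity of simple eigenvalues for elliptic PDE's}, Proc. Amer. Math. Soc. \textbf{48} (1975).

\bibitem{Be} M. I. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR \textbf{297} (1987).

\bibitem{BK} A. L. Bukhgeim and M. V. Klibanov, \emph{Global uniqueness of a class of multidimensional inverse problems}, Soviet Math. Dokl. \textbf{24} (1981).

\bibitem{CK} M. Cristofol and A. Kawano, \emph{Inverse problems for the diffusion equation with one time observation}, arXiv:2609.18814.

\bibitem{Fe} A. Feizmohammadi, \emph{Reconstruction of 1-D evolution equations and their initial data from one passive measurement}, arXiv:2501.10590.

\bibitem{FK} A. Feizmohammadi and K. Krupchyk, \emph{Inverse spectral problems with sparse data and applications to passive imaging on manifolds}, arXiv:2507.22723.

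\bibitem{Go} G. R. Goldstein, \emph{Derivation and physical interpretation of general boundary conditions}, Adv. Differential Equations \textbf{11} (2006).

\bibitem{Ha} P. H\"ahner, \emph{A periodic Faddeev-type solution operator}, J. Differential Equations \textbf{128} (1996).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992).

\bibitem{IY98} O. Yu. Imanuvilov and M. Yamamoto, \emph{Lipschitz stability in inverse parabolic problems by the Carleman estimate}, Inverse Problems \textbf{14} (1998).

\bibitem{IY23} O. Yu. Imanuvilov and M. Yamamoto, \emph{Inverse parabolic problem with initial data by a single measurement}, arXiv:2305.04901.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

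\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. \textbf{165} (2007).

\bibitem{Kl} M. V. Klibanov, \emph{Inverse problems and Carleman estimates}, Inverse Problems \textbf{8} (1992).

\bibitem{LL} C. Laurent and M. L\'eautaud, \emph{Lectures on unique continuation for waves}, arXiv:2307.02155.

\bibitem{MMS} L. Maniar, M. Meyries and R. Schnaubelt, \emph{Null controllability for parabolic equations with dynamic boundary conditions}, Evol. Equ. Control Theory \textbf{6} (2017).

\bibitem{SM} T. Suzuki and R. Murayama, \emph{A uniqueness theorem in an identification problem for coefficients of parabolic equations}, Proc. Japan Acad. Ser. A \textbf{56} (1980).

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987).

\bibitem{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations \textbf{20} (1995).

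\bibitem{Uh} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976).

\bibitem{YZ} M. Yamamoto and J. Zou, \emph{Simultaneous reconstruction of the initial temperature and heat radiative coefficient}, Inverse Problems \textbf{17} (2001).

\end{thebibliography}

\end{document}
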